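# Ion-sphere law for the exciting field in hard-sphere Yukawa random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Added salt changes how strongly a charged colloid scatters light. Wang and Zhao found numerically that it hardly changes the fields exciting the particles, but they covered only a small part of the hard-sphere Yukawa (HSY) phase diagram and used an approximate structure factor. Here we treat the question analytically, without a liquid-state closure. Within the quasicrystalline approximation (QCA), the local field of dual-dipolar particles splits exactly into a closed-form term fixed by the density, a term given by the low-wave-number structure factor, and a nonnegative remainder. The remainder is controlled by the excess of the electrostatic energy over its ion-sphere value, which we bound explicitly for equilibrium fluids and solids. This gives a salt-independent formula for the exciting fields at strong coupling, with an error bound, at finite frequencies below the Bragg threshold. We also show that salt independence cannot extend to the whole phase diagram. In the long-wavelength limit we remove the QCA and bound recurrent scattering to all orders by a corresponding energy excess.

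## I. Introduction

Positional correlations between scatterers control the transport of light in disordered materials, and are used to design transparency, structural color and strong backscattering [1]. Their best-known effect is far-field interference, which multiplies the single-particle cross section by the structure factor [2]. They also modify the field that excites each particle. This second part of the dependent scattering mechanism is usually computed in the QCA [3].

Existing theories give the exciting field once the pair correlation function is specified. Twersky related its leading dynamic correction to the first moment of that function [4]. Parola, Piazza and Degiorgio obtained the refractive index and the optical theorem of interacting colloids at second order in the polarizability [5]. Torquato and Kim derived nonlocal strong-contrast formulas in terms of the spectral density [6]. For a cubic lattice, the dynamic correction was found by Draine and Goodman [7]. We know of no estimate of this correction that holds uniformly over the equilibrium states of an interacting system.

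Charged suspensions call for such an estimate, because salt tunes their structure continuously. Wang and Zhao developed the QCA for dual-dipolar particles [8] and applied it to HSY media in the mean spherical approximation [9]. For one particle charge and five salt concentrations, they found exciting field amplitudes that depend on the volume fraction but hardly on the salt. They cautioned that this might not hold elsewhere in the phase diagram, and they left out recurrent scattering.

In this paper, we derive the density dependence in closed form at strong coupling, bound the departure from it, and identify where it fails. Our tool is the charge smearing of Onsager and of Lieb and Narnhofer [10], which Rosenfeld developed for Yukawa fluids [11]. The ion-sphere energy and its role as a lower bound come from those works. The new step is to apply the same smearing to the outgoing Helmholtz kernel, and to compare the optical and electrostatic identities term by term.

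## II. Model

We consider identical hard spheres of radius $a$ and number density $n_p$, each carrying an electric and a magnetic dipole. The medium is statistically homogeneous and isotropic, and crystals are averaged over orientations. The pair distribution function is $g_2=1+h_2\ge0$. The structure factor $S(q)\ge0$ may contain Bragg shells, but is assumed bounded near $q=0$.

All lengths are in units of the ion-sphere radius $R=(3/4\pi n_p)^{1/3}$. Thus $4\pi n_p=3$, and the volume fraction is $f_v=a^3$.

### A. Hard-sphere Yukawa system and correlation energy

The pair potential is infinite for $r<2a$, and otherwise

$$
U(r)/k_BT=\Gamma e^{-\kappa r}/r,\qquad \Gamma>0. \tag{1}
$$

Here $\kappa$ is the inverse Debye length. Salt changes both $\kappa$ and $\Gamma$.

We encode the structure in the function

$$
Z(p)=ip+3\int_0^\infty r\,h_2(r)e^{ipr}dr ,\qquad \operatorname{Im}p>0, \tag{2}
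$$

and use its boundary values for real $p$, where $\operatorname{Im}Z(p)=pS(|p|)$.

Let $\Phi(p)=3(\sin p-p\cos p)/p^3$ be the form factor of the unit ball. It decreases from 1 to its first zero at $q_1=4.493\ldots$. Define

$$
Z_*(p)=\frac{3}{p^2}\left[1-\frac{\cos p+p\sin p}{\Phi(p)}\right]
=-\frac95+\frac{36}{175}p^2+\frac{47}{7875}p^4+\cdots . \tag{3}
$$

The potential energy per particle, in units of $k_BT$, is $\mathcal E=(\Gamma/2)[3/\kappa^2+\kappa+Z(i\kappa)]$. Replacing $Z$ by $Z_*$ gives the known ion-sphere energy $\mathcal E_*$, which is also the Percus–Yevick energy at unit packing fraction [11]. We measure the excess by

$$
\delta=\Phi(i\kappa)^2[Z(i\kappa)-Z_*(i\kappa)]=\frac{2(\mathcal E-\mathcal E_*)}{\Gamma_*},
\qquad \Gamma_*=\frac{\Gamma}{\Phi(i\kappa)^2}. \tag{4}
$$

The first expression defines $\delta$ for any structure and any $\kappa\ge0$, in or out of equilibrium.

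### B. Effective propagation constant and exciting field amplitudes

Let $k$ be the wave number in the solvent and $K$ that of the coherent wave. The Mie coefficients give the polarizabilities $\alpha_e=3ia_1/2k^3$ and $\alpha_m=3ib_1/2k^3$. Write $\boldsymbol\alpha=\operatorname{diag}(\alpha_e,\alpha_m)$, and let $\mathbf C=(C_{12},C_{11})^T$ contain the electric and magnetic exciting field amplitudes.

Appendix A reduces the QCA equations of Refs. [8,9] to

$$
K^2-k^2=3k^2(\alpha_eC_{12}+\alpha_mC_{11}), \tag{5}
$$

$$
\mathsf B\,\mathbf C=\frac{K+k}{2k}\binom11,\qquad
\mathsf B=1-\left[L_+\Pi_++\Big(L_--\frac{3k}{K+k}\Big)\Pi_--\frac{2ik^3}{3}\right]\boldsymbol\alpha , \tag{6}
$$

where $\Pi_\pm$ is the orthogonal projector onto $(1,\pm1)^T$. The structure enters only through the local-field coefficients

$$
L_\pm=1+c_\pm\langle Z\rangle_\pm,\qquad c_\pm=\frac{10k^2\pm5kK+K^2}{15}. \tag{7}
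$$

The term 1 is the Lorentz field. The averages are taken over $k-K\le p\le k+K$ with the probability densities

$$
w_\pm(p)=\frac{k^2(1\pm\mu)^2}{4Kc_\pm},\qquad \mu=\frac{k^2+K^2-p^2}{2kK}. \tag{8}
$$

We evaluate Eq. (6) at real $K>0$. This is the usual weak-extinction prescription [1], whereas Ref. [9] uses the complex root. Then

$$
\operatorname{Im}L_\pm=\frac{k^3}{4}\int_{-1}^1(1\pm\mu)^2\,S\Big(\sqrt{k^2+K^2-2kK\mu}\Big)\,d\mu . \tag{9}
$$

These are the two angular averages that enter the scattering coefficient of Ref. [9].

Bounds on $L_\pm$ give bounds on the amplitudes. Let $\mathsf B_*$ and $\mathbf C_*$ correspond to reference values $L_\pm^*$ at the same $K$. Since $\mathbf C-\mathbf C_*=\mathsf B_*^{-1}(\mathsf B_*-\mathsf B)\mathbf C$,

$$
\frac{|\mathbf C-\mathbf C_*|}{|\mathbf C_*|}\le\frac{\tau}{1-\tau}
\quad\text{if}\quad
\tau=\|\mathsf B_*^{-1}\|\,\|\boldsymbol\alpha\|\max_\pm|L_\pm-L_\pm^*|<1 . \tag{10}
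$$

## III. Results and Discussion

The results below are proved in Appendices B–E. All quoted numbers follow by substitution into the stated formulas.

### A. The ion-sphere law

As reference values we take

$$
L_\pm^*=1+c_\pm\langle Z_*\rangle_\pm
=1-\frac{3}{25}\,(10k^2\pm5kK+K^2)+O(P^4),\qquad P=k+K. \tag{11}
$$

They are real and depend only on $kR$ and $KR$, so they involve neither the charge nor the salt concentration. For a cutoff $Q>P$, define

$$
W_Q(p)=\frac2\pi\int_0^Q\frac{S(q)\Phi(q)^2q^2\,dq}{q^2-(p+i0)^2},\qquad
\sigma^2=\int_0^Q q^2S(q)^2\Phi(q)^4dq . \tag{12}
$$

Both quantities depend only on the low-$q$ structure factor, which is measurable by light scattering.

**Result 1.** Let $P<\min(Q,q_1)$, and suppose $S\le s$ on $[0,Q]$. Then

$$
L_\pm=L_\pm^*+c_\pm\big\langle W_Q/\Phi^2\big\rangle_\pm+\epsilon_\pm,
\qquad
0\le\epsilon_\pm\le\frac{c_\pm}{\Phi(P)^2}\,\frac{Q^2+\kappa^2}{Q^2-P^2}\,\delta . \tag{13}
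$$

Consequently,

$$
|L_\pm-L_\pm^*|\le\frac{c_\pm}{\Phi(P)^2}\left[\frac{Q^2+\kappa^2}{Q^2-P^2}\,\delta+2\|w_\pm\|_2\,\sigma\right], \tag{14}
$$

$$
\sigma^2\le\min\left\{\frac{17\pi}{35}s^2,\ \frac\pi2(2+\kappa^2)\,s\,\delta\right\}. \tag{15}
$$

Here $\|w_\pm\|_2^2=\int w_\pm^2dp$. At $K=k$ it equals $5/(7k)$ for $w_+$ and $25/(18k)$ for $w_-$.

No information about the height, width or position of the main peak of $S$ beyond $Q$ is needed. Fluids, glasses and polycrystals therefore share the same exciting fields when $\delta$ and $s$ are small. Their scattering coefficients may still differ by a large factor, because these respond to the *relative* change of $S$. By Eq. (9), the term containing $W_Q$ cannot be dispensed with.

For stealthy media [12], where $S=0$ on $[0,Q]$, Eq. (13) gives $L_\pm\ge L_\pm^*$ without any energy condition. This is a finite-frequency counterpart of the Lieb–Narnhofer bound. It is nearly attained: at low frequency the face-centered cubic (fcc) lattice has $1.7917$ in place of the coefficient $9/5$ in Eq. (3).

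### B. Dependence on salt and charge

We now bound $\delta$ for the true Gibbs state. Let $\ell=(4\pi\sqrt2/3)^{1/3}=1.8094$ be the fcc nearest-neighbor distance.

**Result 2.** For every equilibrium HSY state and every $0<b\le\ell/2-a$,

$$
0\le\delta\le e^{\kappa^2b^2/5}\left(0.00826\,e^{\kappa^2/160}+\frac35b^2\right)+\frac{2(1-3\ln b)}{\Gamma_*}. \tag{16}
$$

The bound holds whichever phase is stable. Salt and charge act almost entirely through the single parameter $\Gamma_*$. Uniformly for $0<\kappa\le5$, we obtain:

| Coupling | Volume fraction | Choice of $b$ | Bound |
|---|---|---|---|
| $\Gamma_*\ge175$ | $f_v\le0.39$ | 0.17 | $\delta<0.104$ |
| $\Gamma_*\ge1000$ | $f_v\le0.58$ | 0.07 | $\delta<0.031$ |

For orientation, the one-component plasma freezes near $\Gamma_*=175$.

As an example, take $k=K=1/2$ and $Q=3$, for which $L_+^*=0.528$ and $L_-^*=0.835$. For all states in the first row, Eq. (14) gives

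$$
|L_\pm-L_\pm^*|\le0.0043\,(9+\kappa^2)+0.97\,s .
$$

Suppose that $s\le0.05$ and $\|\boldsymbol\alpha\|\le0.05$. The latter value is typical of small TiO₂ spheres in water at $f_v=0.1$. Equation (10) then fixes $\mathbf C$ to within 0.5% at $\kappa=1$ and 1.1% at $\kappa=5$.

### C. Limits of salt independence

For the mean of the two amplitudes at weak contrast, the input $s$ can be eliminated. To first order in the polarizabilities of lossless particles, Eqs. (5) and (6) give

$$
\frac{|C_{12}|+|C_{11}|}{2}\simeq1+\frac{\alpha_e+\alpha_m}{4}\,\big(3+2\operatorname{Re}L_+\big)_{K=k}. \tag{17}
$$

This order describes a single rescattering and involves only $g_2$, so the QCA is exact for it.

**Result 3.** For $K=k$ and $2k<q_1$,

$$
|\operatorname{Re}L_+-L_+^*|\le\frac{16k^2+12\kappa^2}{9\,\Phi(2k)^2}\;\delta . \tag{18}
$$

Together with Eq. (16), this bounds the first-order coefficient from the pair potential alone.

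For $k=1/2$, $\kappa\le1$, $\Gamma_*\ge1000$ and $f_v\le0.58$, it gives $\operatorname{Re}L_+=0.53\pm0.07$. The high-salt limit is the hard-sphere fluid. There the convergent Mayer expansion [13] gives $\int r|h_2|dr=O(a^2)$ at small $f_v$, so $\operatorname{Re}L_+=1+O(f_v^{2/3})$ at the same $kR$.

Two dilute HSY media of equal density can thus have local-field coefficients that differ by nearly a factor of two. The density does not determine the exciting field across the crossover from weak to strong coupling.

Salt independence also fails on approaching a Bragg condition. A shell at $q_B$ contributes a positive multiple of $(q_B^2-p^2)^{-1}$ to $Z$. Since $w_-(P)>0$, the coefficient $L_-$ diverges logarithmically as $P\uparrow q_B$.

The numerical examples of Ref. [9] are weakly coupled and lie near or beyond $P=q_1$, so Result 1 is not informative for them. They fall under a complementary estimate.

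**Result 4.** Consider any two media with the same $a$ and $n_p$ and bounded structure factors, and let $\Delta$ denote their difference. If $Pa<q_1$, then

$$
|\Delta L_\pm|\le\frac{2c_\pm\|w_\pm\|_2}{\Phi(Pa)^2}\sqrt{\frac{17\pi}{35f_v}}\;\sup_q|\Delta S(q)| . \tag{19}
$$

Hence, at any coupling, the change of the local field is controlled by the *absolute* change of $S$. This accounts qualitatively for the finding of Ref. [9], where salt altered $S$ mainly in the region where it was already small.

### D. Recurrent scattering

The QCA ignores particle-to-particle fluctuations of the exciting field, which produce Kirkwood's correction to the Clausius–Mossotti formula [14]. Rigorous estimates of this correction are known in the dilute limit [15]. We bound it explicitly at any density.

At long wavelengths the electric and magnetic problems decouple and have the same form. Consider $N$ particles in a large periodic cube, with polarizability $\alpha=\beta a^3$ and dipoles $\mathbf d_i$. The exact Foldy–Lax equations are

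$$
\mathbf d_i=\alpha\Big(\mathbf E_L+\sum_j\mathsf T_{ij}\mathbf d_j\Big),\qquad \mathbf E_L=\mathbf E+\bar{\mathbf d}. \tag{20}
$$

Here $\mathbf E$ is the macroscopic field and the bar averages over particles. The tensor $\mathsf T_{ij}$ is the traceless Hessian of the periodic Coulomb potential, with the direct self-term removed for $i=j$.

Let $\alpha_{\rm eff}$ be one third of the trace of the linear map $\mathbf E_L\mapsto\bar{\mathbf d}$. For an isotropic response, the exact amplitude is $(\alpha_{\rm eff}/\alpha)/(1-\alpha_{\rm eff})$. The QCA sets $\alpha_{\rm eff}=\alpha$.

**Result 5.** Suppose all center distances are at least $2r_0$, where $a\le r_0\le1$. Let $\delta_0=Z(0)+9/5$, and assume $m_\beta=\min_{-2\le t\le1}|1-\beta t|>0$. Then, for every such configuration,

$$
\left|\frac{\alpha_{\rm eff}}{\alpha}-1\right|\le\frac{5|\beta|^2f_v^2}{m_\beta\,r_0^5}\,\delta_0\le\frac{5|\beta|^2f_v^{1/3}}{m_\beta}\,\delta_0 . \tag{21}
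$$

The left side involves correlations of every order, while the right side involves only pair statistics. The quantity $\delta_0$ is Eq. (4) at $\kappa=0$. For a screened system, Appendix B gives $\delta_0\le(1+\kappa^2/Q^2)\delta+W_Q(0)$, with $W_Q(0)\le6s/5$ in the bulk.

With the refractive indices of Ref. [9], $\beta=0.469$ for TiO₂ and $0.114$ for polystyrene. At $f_v=0.1$, the last bound in Eq. (21) is below $0.97\,\delta_0$ and $0.035\,\delta_0$, respectively. For TiO₂ this is under 10% when $\delta_0\le0.1$, and under 3% when $\delta_0\le0.03$. The Hashin–Shtrikman bounds [16] for a composite with the same contrast and volume fraction allow 37%.

## IV. Conclusions

The exciting fields of strongly coupled HSY media follow the closed-form ion-sphere law, Eqs. (6) and (11). Its error is bounded by the low-$q$ structure factor and by an energy excess that is small in every strongly coupled equilibrium state with moderate screening. This turns the salt independence observed in Ref. [9] into a quantitative law on a large region of the phase diagram. The independence does not survive the crossover to weak coupling or the approach to a Bragg condition.

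Beyond first order in the polarizability, our finite-frequency results rely on the QCA at real $K$. Recurrent scattering is controlled only at long wavelengths, and extending Eq. (21) to finite frequency remains open.

## Appendix A: Reduction of the QCA equations

Let $v_k=e^{ikr}/r=ikh^{(1)}_0(kr)$. In units where the solvent impedance is 1, dipoles $\mathbf d$ and $\mathbf m$ radiate

$$
\mathbf E=(k^2+\nabla\nabla)v_k\mathbf d+ik\nabla\times(v_k\mathbf m),\qquad
\mathbf H=(k^2+\nabla\nabla)v_k\mathbf m-ik\nabla\times(v_k\mathbf d).
$$

Take $\mathbf d\parallel\hat x$ and $\mathbf m\parallel\hat y$, and let $\mathsf G$ be the kernel giving $(E_x,H_y)$. The QCA reads

$$
\mathbf C=n_p\int g_2\,\mathsf G\,e^{-iKz}d^3r\;\boldsymbol\alpha\mathbf C .
$$

Since $g_2$ vanishes near the origin, we may keep the contact term $-\frac{4\pi}3\delta^3(\mathbf r)$ in $\mathsf G$.

Now split $g_2=1+h_2$. The transform $\hat v_k=4\pi/(K^2-k^2)$ shows that the uniform part contributes

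$$
\frac{3k}{K-k}\Pi_+-\frac{3k}{K+k}\Pi_- .
$$

Equation (5) is the normalization of Ref. [8]. With it, the first term acting on $\boldsymbol\alpha\mathbf C$ equals $\frac{K+k}{2k}(1,1)^T$.

In the part containing $h_2$, the contact term contributes $4\pi n_p/3=1$. Angular integration of the rest gives diagonal entries $\frac{2ik^3}3(I_0+I_2/2)$ and off-diagonal entries $ik^3I_1$, where

$$
I_l=3\int_0^\infty r^2h_2(r)\,h_l^{(1)}(kr)\,j_l(Kr)\,dr .
$$

These integrals are defined by the limit $k\to k+i0$. With Legendre polynomials $\mathsf P_l$, the addition theorem gives

$$
h_l^{(1)}(kr)j_l(Kr)=\frac{1}{2ikKr}\int_{k-K}^{k+K}\mathsf P_l(\mu)\,e^{ipr}dp \tag{A1}
$$

for $K<k$, and hence for all $K>0$ by analyticity. Because $1\pm\frac32\mathsf P_1+\frac12\mathsf P_2=\frac34(1\pm\mu)^2$, the eigenvalues of the $h_2$ part are

$$
1+\frac{k^2}{4K}\int_{k-K}^{k+K}(1\pm\mu)^2[Z(p)-ip]\,dp=L_\pm-\frac{2ik^3}{3}.
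$$

This proves Eqs. (6)–(8). Integrating the polynomial confirms $\int w_\pm dp=1$. Equation (9) follows from $p\,dp=-kK\,d\mu$ and the oddness of $\operatorname{Im}Z$.

## Appendix B: The smearing identity and Results 1 and 4

The mean of $v_p$ over a sphere of radius $t$, centered at distance $r$ from the origin, is $j_0(pr_<)v_p(r_>)$. Here $r_<$ and $r_>$ are the smaller and larger of $r,t$. For a compactly supported radial density $\varrho$, it follows that

$$
\hat\varrho(p)v_p(r)-(\varrho*v_p)(r)=\frac{4\pi}{r}\int_r^\infty t\,\varrho(t)\,\frac{\sin p(t-r)}{p}\,dt . \tag{B1}
$$

Let $\chi$ be the uniform probability density on a ball of radius $b$, and put

$$
V_p=\chi*\chi*v_p,\qquad u_p=\Phi(pb)^2v_p-V_p .
$$

By Eq. (B1), $u_p$ vanishes for $r\ge2b$. Multiply $\Phi(pb)^2v_p=u_p+V_p$ by $n_ph_2$ and integrate. Using $h_2=g_2-1$ in the first term and Parseval's identity in the second, we find for $\operatorname{Im}p>0$

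$$
\Phi(pb)^2[Z(p)-ip]=D(p)-n_p\!\int u_p\,d^3r-V_p(0), \tag{B2}
$$

$$
D(p)=n_p\!\int g_2u_p\,d^3r+\frac2\pi\int_0^\infty\frac{S(q)\Phi(qb)^2q^2}{q^2-p^2}\,dq . \tag{B3}
$$

**The choice $b=1$.** Since $\int v_p\,d^3r=-4\pi/p^2$, we have $n_p\int u_p\,d^3r=3(1-\Phi^2)/p^2$. Inside the ball,

$$
\chi*v_p=-\frac3{p^2}\left[1-(1-ip)e^{ip}j_0(pr)\right].
$$

Averaging over the ball gives

$$
V_p(0)=-\frac3{p^2}\left[1-(1-ip)e^{ip}\Phi(p)\right]. \tag{B4}
$$

Using $(1-ip)e^{ip}=\cos p+p\sin p+ip^3\Phi/3$, Eq. (B2) becomes

$$
\Phi(p)^2[Z(p)-Z_*(p)]=D(p). \tag{B5}
$$

In particular, $\delta=D(i\kappa)=\delta_1+\delta_2$, where

$$
\delta_1=n_p\!\int g_2u_{i\kappa}\,d^3r\ge0,\qquad
\delta_2=\frac2\pi\int_0^\infty\frac{S\Phi^2q^2}{q^2+\kappa^2}\,dq\ge0 . \tag{B6}
$$

**Comparison of the kernels.** For real $|p|\le q_1$,

$$
0\le u_p\le u_{i\kappa}. \tag{B7}
$$

The upper bound follows from Eq. (B1), because $\sin(py)/p\le y\le\sinh(\kappa y)/\kappa$ for $y\ge0$.

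For the lower bound, write $u_p=\Phi(p)\vartheta+\chi*\vartheta$ with $\vartheta=\Phi(p)v_p-\chi*v_p$. Equation (B1) gives $\vartheta=0$ for $r\ge1$. For $r<1$ and $\lambda=1-r$, it gives

$$
\vartheta(r)=\frac{3(1-\cos p\lambda)}{p^2}+\frac{\lambda^3\Phi(p\lambda)}{r}\ge0 .
$$

**Proof of Result 1.** For $|p|\le P$ and $q>Q$,

$$
0<\frac1{q^2-p^2}\le\frac{\Theta}{q^2+\kappa^2},\qquad \Theta=\frac{Q^2+\kappa^2}{Q^2-P^2}\ge1 .
$$

Comparing Eqs. (B3) and (B6) with the help of Eq. (B7) gives

$$
0\le D(p)-W_Q(p)\le\delta_1+\Theta\delta_2\le\Theta\delta . \tag{B8}
$$

Dividing by $\Phi(p)^2\ge\Phi(P)^2$ and averaging proves Eq. (13).

Let $F(q)=qS(|q|)\Phi(q)^2$ for $|q|\le Q$, and zero otherwise. Then

$$
W_Q(p)=\frac1\pi\int_{-\infty}^\infty\frac{F(q)\,dq}{q-p-i0}.
$$

Its imaginary part is $F$, and its real part is, up to sign, the Hilbert transform of $F$. That transform preserves the $L^2$ norm, so $\|W_Q\|_2^2=2\|F\|_2^2=4\sigma^2$. The Cauchy–Schwarz inequality now gives Eq. (14).

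For $r\le2$, we have $\chi*\chi=n_p(1-3r/4+r^3/16)$. Parseval's identity then gives $\int_0^\infty q^2\Phi^4dq=17\pi/35$, which proves the first bound in Eq. (15). The second follows from Eq. (B6) and

$$
(q^2+\kappa^2)\Phi(q)^2\le9j_1(q)^2+\kappa^2<2+\kappa^2 .
$$

Equation (B8) at $P=0$ gives the bound on $\delta_0=D(0)$ quoted in Sec. III D. Also $W_Q(0)\le sV_0(0)=6s/5$.

**Proof of Result 4.** Choose $b=a$. The hard core makes $g_2u_p=0$, and the last two terms of Eq. (B2) are the same for both media. Thus $\Phi(pa)^2\Delta Z(p)$ is the Cauchy transform above, now with $F=q\,\Delta S\,\Phi(qa)^2$ on the whole line. Since

$$
\int_0^\infty F^2dq\le\frac{17\pi}{35a^3}\sup|\Delta S|^2,
$$

the same argument gives Eq. (19).

## Appendix C: The energy bound

The Coulomb Madelung energy of the fcc lattice is $Z(0)/2=-0.895874$ [17], so $\delta_{\rm fcc}<0.00826$ at $\kappa=0$.

The term $\delta_2$ decreases with $\kappa$. Only nearest neighbors contribute to $\delta_1$, and for them $y=t-r\le2-\ell<0.191$ in Eq. (B1). Since $\sinh(\kappa y)/\kappa\le ye^{\kappa^2y^2/6}$, we obtain

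$$
\delta_{\rm fcc}(\kappa)\le0.00826\,e^{\kappa^2/160}. \tag{C1}
$$

Equations (3) and (4) give $\mathcal E=\frac12\Gamma_*(e_\kappa+\delta)$, where

$$
e_\kappa=\frac{3(1+\kappa)e^{-\kappa}\Phi(i\kappa)}{\kappa^2}\le\frac3{\kappa^2}.
$$

The inequality follows from $V_{i\kappa}(0)\ge0$ and Eq. (B4).

An equilibrium state minimizes $\mathcal E-s_{\rm ex}$ at fixed density [13], where $s_{\rm ex}\le0$ is the excess entropy per particle. Its energy is therefore at most the excess free energy of any trial state.

As a trial state, place one particle uniformly and independently in a ball of radius $b$ around each fcc site. The condition $b\le\ell/2-a$ prevents overlaps. For $N$ particles in a volume $\mathcal V$, the excess entropy per particle is

$$
\frac1N\ln\left[N!\left(\frac{4\pi b^3}{3\mathcal V}\right)^N\right]\longrightarrow3\ln b-1 .
$$

By Eq. (B1), every mean pair energy is its lattice value multiplied by $\Phi(i\kappa b)^2$. Hence

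$$
\delta\le\Phi(i\kappa b)^2\,\delta_{\rm fcc}+\frac{3}{\kappa^2}\left[\Phi(i\kappa b)^2-1\right]+\frac{2(1-3\ln b)}{\Gamma_*}.
$$

In terms of the positive zeros $q_m$ of $j_1$,

$$
\Phi(p)=\prod_m\left(1-p^2/q_m^2\right),\qquad\sum_mq_m^{-2}=\frac1{10}. \tag{C2}
$$

Thus $\Phi(i\kappa b)^2\le e^{\kappa^2b^2/5}$. Together with $e^x-1\le xe^x$ and Eq. (C1), this proves Result 2.

## Appendix D: The bound at $K=k$

Here $P=2k$ and $w_+=(15/8P)(1-t^2)^2$, with $t=p/P\in[0,1]$. By Eq. (C2),

$$
\Phi(Pt)^{-2}=\sum_{m\ge0}\gamma_mt^{2m},\qquad\gamma_m\ge0,\qquad\sum_m\gamma_m=\Phi(P)^{-2}.
$$

Insert Eq. (B3) into Eq. (B5) and integrate over $p$ first. By Eq. (B7), the real-space term contributes between 0 and $\delta_1/\Phi(P)^2$ to $\operatorname{Re}\langle Z-Z_*\rangle_+$. The spectral term contributes

$$
\frac2\pi\int_0^\infty S\Phi^2q^2\;\frac{15}{8P^2}\sum_m\gamma_m\,\omega_m(q/P)\,dq, \tag{D1}
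$$

$$
\omega_m(y)=\mathrm{PV}\!\int_0^1\frac{t^{2m}(1-t^2)^2}{y^2-t^2}\,dt .
$$

These kernels are continuous, so Bragg shells are allowed. We claim that $|\omega_m|\le8/3$ and $y^2|\omega_m|\le8/9$.

For $y\ge1$, we have $0\le y^2\omega_m\le\int_0^1(1-t^2)dt=2/3$.

For $y<1$, direct integration gives

$$
\omega_0=(1-y^2)^2\,\frac{\operatorname{artanh}y}{y}+\frac53-y^2 .
$$

Since $(1-y^2)\operatorname{artanh}y\le y$, it follows that $0\le\omega_0\le8/3-2y^2$, and hence $y^2\omega_0\le8/9$.

Next, $\omega_{m+1}=y^2\omega_m-\nu_m$, where $\nu_m=\int_0^1t^{2m}(1-t^2)^2dt$ and $\sum_m\nu_m=2/3$. Iteration gives $-2/3\le\omega_m\le y^2\omega_0$ for $m\ge1$, which proves the claim.

By Eq. (B6), the modulus of (D1) is therefore at most $(5/3+5\kappa^2/P^2)\,\delta_2/\Phi(P)^2$. Adding the real-space term and multiplying by $c_+=16k^2/15$ proves Result 3.

## Appendix E: The bound on recurrent scattering

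**Spectrum of $\mathsf T$.** This step is standard. Replace each dipole by a uniformly polarized ball of radius $a$, and call the resulting polarization $\mathbf M$. Let $\mathbf M_0$ be its mean and $\mathbf M_\parallel$ its zero-mean longitudinal part. The field with zero cell average is $-4\pi\mathbf M_\parallel$. By the mean-value property, its average over ball $i$ is $(\mathsf T\mathbf d)_i+\bar{\mathbf d}-\mathbf d_i/a^3$. Therefore

$$
\mathbf d\cdot\mathsf T\mathbf d=\frac{|\mathbf d|^2}{a^3}-4\pi\|\mathbf M_\parallel\|_2^2-\frac{4\pi}3\|\mathbf M_0\|_2^2 .
$$

The two parts are orthogonal, and $4\pi\|\mathbf M\|_2^2=3|\mathbf d|^2/a^3$. Hence the real symmetric matrix $\mathsf T$ satisfies $-2\le a^3\mathsf T\le1$, and $\|(1-\alpha\mathsf T)^{-1}\|\le1/m_\beta$.

**Reduction to a field gradient.** Put $\mathsf A_i=\sum_j\mathsf T_{ij}$, and use

$$
(1-\alpha\mathsf T)^{-1}=1+\alpha\mathsf T+\alpha^2\,\mathsf T(1-\alpha\mathsf T)^{-1}\mathsf T .
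$$

Take matrix elements between uniform unit fields and average over three orthogonal directions. The linear term vanishes because each $\mathsf A_i$ is traceless. In terms of the Frobenius norm, this leaves

$$
\left|\frac{\alpha_{\rm eff}}\alpha-1\right|\le\frac{|\alpha|^2}{3m_\beta N}\sum_i\|\mathsf A_i\|_F^2 . \tag{E1}
$$

**Control by the energy.** Let $\varphi$ be the zero-mean potential of unit charges at the particle centers in a neutralizing background. Away from the centers, $\nabla^2\varphi=3$. Near center $i$, $\varphi=1/r+\varphi_i+O(r)$. The $\kappa\to0$ limit of the periodic Yukawa sum shows that $N^{-1}\sum_i\varphi_i=Z(0)$.

The potential of a single ion sphere is $\psi_0(r)=1/r-3/2+r^2/2$ for $r\le1$, and zero outside. It is nonnegative, with $\int\psi_0\,d^3r=2\pi/5$. In the spirit of Voronoi-cell electrostatic inequalities [18], let $\psi(\mathbf x)$ be $\psi_0$ evaluated at the distance to the nearest center.

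Remove balls of radius $\varepsilon$ around the centers. Up to terms that vanish with $\varepsilon$, Green's identity gives

$$
\begin{aligned}
\int|\nabla\varphi|^2&=4\pi N\left[\varepsilon^{-1}+Z(0)\right],\\
\int\nabla\varphi\cdot\nabla\psi&=4\pi N\left(\varepsilon^{-1}-\tfrac32\right)-3\!\int\psi,\\
\int|\nabla\psi|^2&\le4\pi N\left(\varepsilon^{-1}-\tfrac32\right)-3N\!\int\psi_0 .
\end{aligned}
$$

In the last line, each Voronoi cell was enlarged to all space. The same enlargement gives $\int\psi\le N\int\psi_0$. The singular terms cancel, and we obtain

$$
\int|\nabla(\varphi-\psi)|^2\le4\pi N\left[Z(0)+\tfrac32+\tfrac3{10}\right]=4\pi N\delta_0 . \tag{E2}
$$

The balls of radius $r_0$ around the centers are disjoint. In ball $i$, the function $\varphi-\psi$ is harmonic, and its Hessian at the center is $\mathsf A_i$. Gradients of homogeneous harmonic polynomials of different degrees are orthogonal on a ball. Keeping only degree two, this ball contributes at least $(4\pi/15)\,r_0^5\|\mathsf A_i\|_F^2$ to Eq. (E2). Thus

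$$
\frac1N\sum_i\|\mathsf A_i\|_F^2\le\frac{15\,\delta_0}{r_0^5}.
$$

Substitution into Eq. (E1), with $\alpha=\beta f_v$, proves Result 5.
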